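\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{conj}{Conjecture}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[lemma]{Remark}

\newcommand{\cN}{\mathcal N}
\newcommand{\R}{\mathbb R}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ind}{index}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\grad}{grad}

\title[Index and first Betti number: a short proof]{A short proof of the index estimates of Ambrozio, Carlotto and Sharp}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ambrozio, Carlotto and Sharp bounded the first Betti number of a closed minimal hypersurface by a multiple of its Morse index, both under an extrinsic curvature condition and in every compact rank one symmetric space. We deduce the two theorems from a single pointwise identity, which comes from the formula for the divergence of a Lie bracket. For the rank one spaces the proof needs no curvature computation, no Euclidean embedding and no separate analysis of the complex projective space.
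\end{abstract}

\maketitle

\section{Introduction}

Closed minimal hypersurfaces of a fixed manifold can have unbounded topology: Lawson \cite{Law} found embedded examples of every genus in the round three-sphere. Variational constructions tend to control the Morse index of the hypersurfaces they produce, and one would like this to control their topology as well.

\begin{conj}[Schoen, Marques--Neves; see \cite{Mar,Nev}]
In a closed manifold of positive Ricci curvature and dimension at least three, closed embedded minimal hypersurfaces satisfy $b_1(M)\le C\ind(M)$, with $C$ depending only on the ambient manifold.
\end{conj}

Ros \cite{Ros} used harmonic one-forms to build test functions for minimal surfaces in flat tori, and Savo \cite{Sav} proved the conjecture for round spheres by a method of this kind. Ambrozio, Carlotto and Sharp \cite{ACS} then obtained the two theorems below, which are the subject of this note.

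Let $\cN^{n+1}\subset\R^d$ be an isometric embedding with second fundamental form $II$, and let $M^n$ be a hypersurface of $\cN$ with local unit normal $N$ and local orthonormal basis $e_1,\dots,e_n$. For $X$ tangent to $M$, set
\begin{multline}\label{E}
E(X)=\sum_{k}\Big(Rm^{\cN}(e_k,X,e_k,X)-|II(e_k,X)|^2\Big)\\
+|X|^2\Big(Ric^{\cN}(N,N)-\sum_k|II(e_k,N)|^2\Big).
\end{multline}

\begin{thmA}
Let $M^n$ be a closed immersed minimal hypersurface of $\cN^{n+1}\subset\R^d$. If $\int_M E(X)>0$ for every non-zero vector field $X$ on $M$, then
\[
\ind(M)\ge\frac{2}{d(d-1)}\,b_1(M).
\]
\end{thmA}

\begin{thmB}
Let $\cN^{n+1}$, $n\ge2$, be a compact rank one symmetric space whose isometry group has dimension $d$. Every closed immersed minimal hypersurface $M^n$ of $\cN$ satisfies
\[
\ind(M)\ge\frac{2}{d(d-1)}\,b_1(M).
\]
Since $d\le(n+1)(n+2)/2$, the constant can be chosen to depend only on $n$.
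\end{thmB}

Neither theorem assumes that $M$ is orientable or two-sided. For $\mathbb{CP}^m$ the constant in Theorem B is slightly better than the one in \cite{ACS}. The constants found there for the other rank one spaces are recovered in Subsection \ref{constants}.

In \cite{ACS}, Theorem A is obtained from the Bochner formula and the Gauss equation of $M$. Theorem B is then checked using the curvature and the standard embedding of each space. For $\mathbb{CP}^m$ this gives only a weak inequality, and an appendix is devoted to the case of equality. Mendes and Radeschi \cite{MR} carried the same computation over to ``virtual immersions'', in particular to the one defined by the Killing fields of a compact symmetric space. They recover the rank one case uniformly, from a general rigidity theorem for the case of equality. Kajigaya and Kunikawa \cite{KK} treated unstable hypersurfaces in all compact semisimple symmetric spaces, again starting from the Bochner and Gauss formulae.

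Our test fields are those of \cite{Sav,ACS,MR}, and the dimension count is the usual one. The simplification is in the computation. We replace the Bochner and Gauss formulae on $M$ by a first-order identity (Lemma \ref{bracket}). This leads to a pointwise formula (Proposition \ref{main}) whose right-hand side visibly vanishes for Killing fields, so the curvature tensor plays no role in Theorem B. The case of equality is then excluded by evaluating one test function at a point where its two Killing fields vanish. The centre of the isotropy algebra already appears as an obstruction in \cite{MR}; our last step is a direct way to reach that obstruction in rank one.

\section{Basic material}

Throughout, $M^n$ is a closed immersed minimal hypersurface of $\cN^{n+1}$. We write $\nabla$ and $\nabla^M$ for the two Levi-Civita connections, and $Av=-\nabla_vN$ for the shape operator, so that $\tr A=0$. The operators $\grad$, $\dv$ and $\Delta=\dv\grad$ are those of $M$.

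\subsection{The Morse index}
A normal field is locally of the form $uN$. The Jacobi operator and the index form are
\[
Ju=\Delta u+\big(|A|^2+Ric^{\cN}(N,N)\big)u,\qquad Q(uN)=-\int_M u\,Ju .
\]
Replacing $(u,N)$ by $(-u,-N)$ changes neither $(Ju)N$ nor $uJu$, so both are globally defined. The index of $M$ is the number of negative eigenvalues of $-J$ on normal fields. If $Z$ is a Killing field of $\cN$, its flow preserves minimality, and hence $J\ip ZN=0$.

\subsection{Harmonic fields}
A vector field $X$ on $M$ is \emph{harmonic} if its dual one-form is closed and co-closed, that is, if $\nabla^MX$ is symmetric and $\dv X=0$. By Hodge's theorem these fields form a vector space $\mathcal H$ of dimension $b_1(M)$.

\subsection{Frames}
We call vector fields $Z_1,\dots,Z_d$ on $\cN$ a \emph{frame} if, at each point and for all tangent vectors $v,w$,
\begin{equation}\label{frame}
\sum_a\ip{Z_a}{v}Z_a=v,\qquad \sum_a\ip{Z_a}{v}\nabla_wZ_a=0 .
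\end{equation}
This is a virtual immersion in the sense of \cite{MR}, written in coordinates.

\subsection{Rank one symmetric spaces}\label{cross}
Let $\cN^{n+1}$, $n\ge2$, be a compact rank one symmetric space, and let $\fg$ be its space of Killing fields. We use two classical facts (see \cite[Chapter 7]{Bes} and \cite{Hel}).

\begin{enumerate}
\item[(i)] For a suitable negative multiple of the Killing form and every $x\in\cN$, the space $\fg$ is the orthogonal sum of
\[
\fk_x=\{Z: Z(x)=0\}\quad\text{and}\quad \fm_x=\{Z:\nabla Z(x)=0\},
\]
and $Z\mapsto Z(x)$ is an isometry from $\fm_x$ onto $T_x\cN$.
\item[(ii)] Let $\fk=\{\nabla Z(x):Z\in\fk_x\}\subset\mathfrak{so}(T_x\cN)$ be the isotropy algebra. Then $[\fk,\fk]\,v=v^\perp$ for every unit vector $v\in T_x\cN$.
\end{enumerate}

Fact (ii) says that the groups $SO(n+1)$, $SU(m)$ with $m\ge2$, $Sp(p)Sp(1)$ and $Spin(9)$, which correspond to $[\fk,\fk]$, act transitively on the unit sphere.

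\section{The computation}

\begin{lemma}\label{bracket}
Let $X$ be harmonic, let $Y$ be any vector field on $M$, and let $S$ be the symmetric part of $\nabla^MY$. Then
\[
\Delta\ip XY=\dv\big(2SX-(\tr S)X\big).
\]
\end{lemma}

\begin{proof}
Since $\nabla^MX$ is symmetric,
\[
\grad\ip XY=\nabla^M_YX+(2SX-\nabla^M_XY)=[Y,X]+2SX .
\]
Now take the divergence. As $\dv X=0$ and $\dv Y=\tr S$, we have
\[
\dv[Y,X]=Y(\dv X)-X(\dv Y)=-\dv\big((\tr S)X\big).\qedhere
\]
\end{proof}

Given a frame and a harmonic field $X$, define
\[
f_a=\ip{Z_a}{N},\qquad g_a=\ip{Z_a}{X},\qquad u_{ab}=f_ag_b-f_bg_a .
\]
The $\binom d2$ normal fields $u_{ab}N$, $a<b$, depend linearly on $X$ and do not depend on the sign of $N$. They are our test fields. Let $h_a$ be the symmetric endomorphism of $TM$ given by
\[
2\ip{h_av}{w}=\ip{\nabla_vZ_a}{w}+\ip{\nabla_wZ_a}{v},
\]
and put $V_a=(\tr h_a)X-2h_aX$.

\begin{prop}\label{main}
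At every point of $M$,
\begin{equation}\label{id}
\sum_{a<b}u_{ab}\,Ju_{ab}=|X|^2\sum_a f_a\,Jf_a+\sum_a\ip{\nabla_{V_a}Z_a}{X}.
\end{equation}
\end{prop}

\begin{proof}
Regard $f$ and $g$ as $\R^d$-valued functions and $u=f\wedge g$ as a $\Lambda^2\R^d$-valued one. Write $\partial_k$ for the derivative along $e_k$. By \eqref{frame},
\begin{equation}\label{fg}
|f|=1,\quad |g|=|X|,\quad \ip fg=0,\quad \ip{f}{\partial_kg}=\ip{N}{\nabla_{e_k}X}=\ip{AX}{e_k}.
\end{equation}
The product rule gives
\[
Ju=Jf\wedge g+f\wedge\Delta g+2\sum_k\partial_kf\wedge\partial_kg .
\]
Pair this with $f\wedge g$, using \eqref{fg} and $\ip{g}{\partial_kf}=-\ip{f}{\partial_kg}$. The result is
\begin{equation}\label{leibniz}
\ip{u}{Ju}=|X|^2\ip{f}{Jf}+\ip{g}{\Delta g}+2|AX|^2 .
\end{equation}

To find $\ip g{\Delta g}$, apply Lemma \ref{bracket} to $Y=Z_a-f_aN$, for which $S=h_a+f_aA$. Since $\tr A=0$, it gives
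\[
\Delta g_a=\dv(2f_aAX-V_a).
\]
The field $V_a$ depends linearly on $\nabla Z_a$, so \eqref{frame} implies
\begin{equation}\label{V}
\sum_a\ip{Z_a}{v}V_a=0\qquad\text{for all } v\in T\cN .
\end{equation}
In particular $\sum_ag_a(2f_aAX-V_a)=0$. Taking the divergence of this equation, and then using \eqref{fg}, we find
\begin{align*}
\ip g{\Delta g}&=-\sum_a\ip{\grad g_a}{2f_aAX-V_a}\\
&=-2|AX|^2+\sum_a\Big(\ip{\nabla_{V_a}Z_a}{X}+\ip{Z_a}{\nabla_{V_a}X}\Big).
\end{align*}
The terms $\ip{Z_a}{\nabla_{V_a}X}=\sum_k\ip{Z_a}{\nabla_{e_k}X}\ip{V_a}{e_k}$ add up to zero by \eqref{V}. Substituting in \eqref{leibniz} gives \eqref{id}.
\end{proof}

\section{How the method works}

The following count goes back to \cite{Ros,Sav}; in this form it is taken from \cite{MR}.

\begin{lemma}\label{count}
Suppose that $\sum_{a<b}Q(u_{ab}N)\le0$ for all $X\in\mathcal H$, and that $b_1(M)>\binom d2\ind(M)$. Then there is a non-zero $X\in\mathcal H$ with $Ju_{ab}=0$ for all $a,b$.
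\end{lemma}

\begin{proof}
Require each $u_{ab}N$ to be $L^2$-orthogonal to the eigenfields of $-J$ with negative eigenvalue. These are $\binom d2\ind(M)$ linear conditions on $X\in\mathcal H$, so they have a non-zero solution. For this solution each $Q(u_{ab}N)$ is non-negative, and vanishes only if $Ju_{ab}=0$. Since the sum is non-positive, all of them vanish.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $Z_a$ be the projection onto $T\cN$ of the $a$-th coordinate vector $\theta_a$ of $\R^d$. Then $\ip{\nabla_vZ_a}{w}=\ip{\theta_a}{II(v,w)}$. As $II$ is normal to $\cN$, the $Z_a$ form a frame.

Here $f$ is the unit vector $N\in\R^d$. Hence
\[
\ip f{\Delta f}=-\sum_k|\partial_kN|^2=-|A|^2-\sum_k|II(e_k,N)|^2,
\]
and the first term on the right of \eqref{id} is the second line of \eqref{E}. The other term is
\[
\sum_a\Big((\tr h_a)\ip{h_aX}{X}-2|h_aX|^2\Big)
=\sum_k\Big(\ip{II(e_k,e_k)}{II(X,X)}-2|II(e_k,X)|^2\Big),
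\]
which is the first line of \eqref{E} by the Gauss equation of $\cN\subset\R^d$. Therefore
\begin{equation}\label{QE}
\sum_{a<b}u_{ab}\,Ju_{ab}=E(X).
\end{equation}
For non-zero $X\in\mathcal H$ it follows that $\sum_{a<b}Q(u_{ab}N)=-\int_ME(X)<0$, so the $Ju_{ab}$ cannot all vanish. By Lemma \ref{count}, $b_1(M)\le\binom d2\ind(M)$.
\end{proof}

\section{Applications to rank one symmetric spaces}

\subsection{All the spaces at once}

\begin{proof}[Proof of Theorem B]
Let $Z_1,\dots,Z_d$ be an orthonormal basis of $\fg$. The sums in \eqref{frame} do not depend on the choice of this basis. Evaluating them at $x$ in a basis adapted to $\fk_x\oplus\fm_x$, we see from fact (i) that the $Z_a$ form a frame.

Because the $Z_a$ are Killing fields, $Jf_a=0$ and $h_a=0$. So the right-hand side of \eqref{id} vanishes, and $\sum_{a<b}Q(u_{ab}N)=0$ for every $X\in\mathcal H$. By Lemma \ref{count}, it remains to show that $X=0$ if all the $Ju_{ab}$ vanish. In that case, by bilinearity, the function
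\[
\varphi=\ip KN\ip LX-\ip LN\ip KX
\]
satisfies $J\varphi=0$ for all $K,L\in\fg$.

Fix a point $x$ of $M$, choose $K,L\in\fk_x$, and let $\xi=\nabla K(x)$ and $\eta=\nabla L(x)$. These endomorphisms are skew-symmetric, so at $x$ we have
\[
\grad\ip KN=-\xi N\in T_xM,\qquad \partial_k\ip LX=\ip{\eta e_k}{X},
\]
and likewise with the roles of $K$ and $L$ exchanged. All four factors in $\varphi$ vanish at $x$, so only the products of their gradients contribute to $J\varphi(x)$:
\[
0=J\varphi(x)=-2\ip{\eta\xi N}{X}+2\ip{\xi\eta N}{X}=2\ip{[\xi,\eta]N}{X}.
\]
By fact (ii), the vectors $[\xi,\eta]N$ span $N^\perp=T_xM$. Thus $X(x)=0$.
\end{proof}

\begin{rmk}
The assumption $n\ge2$ is needed: a projective line in $\mathbb{RP}^2$ is stable and has $b_1=1$. In $S^2$, a great circle has index and first Betti number equal to one.
\end{rmk}

\subsection{The constants}\label{constants}
This subsection is not needed for Theorems A and B. It checks that none of the linear constants of \cite{ACS} for the rank one spaces has been lost. Those constants are $2/(d(d-1))$, with $d$ as follows.
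\begin{center}
\begin{tabular}{c|cccc}
$\cN$ & $S^{n+1}$, $\mathbb{RP}^{n+1}$ & $\mathbb{CP}^m$ & $\mathbb{HP}^p$ & $Ca\mathbb P^2$\\ \hline
$d$ & $n+2$ & $(m+1)^2$ & $(2p+1)(p+1)$ & $27$
\end{tabular}
\end{center}

For $\mathbb{CP}^m$, Theorem B already gives the smaller value $d=(m+1)^2-1$. For the other spaces we verify that $E>0$, along the lines of \cite{Sav,ACS}.

On the unit sphere $S^{n+1}\subset\R^{n+2}$ one has $E(X)=(2n-2)|X|^2$, so Theorem A applies. The frame used in its proof descends to $\mathbb{RP}^{n+1}$ up to a common sign. The test fields are quadratic in the frame and \eqref{QE} is a local identity, so the same proof works for $\mathbb{RP}^{n+1}$.

Normalise $\mathbb{HP}^p$ and $Ca\mathbb P^2$ to have sectional curvature $\sec\ge1$ with maximum $4$. Their Einstein constants are then $n+9$ and $n+21$. Their standard isometric embeddings in spaces of Hermitian matrices, of the dimensions listed above, satisfy $|II(v,v)|=2|v|^2$ (see \cite{Tai,Sak}). For orthonormal $v,w$, polarisation and the Gauss equation give $3|II(v,w)|^2=4-\sec(v,w)$, and so
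\[
\sec(v,w)-|II(v,w)|^2=\tfrac43\big(\sec(v,w)-1\big)\ge0 .
\]
For a unit vector $X=e_1$ this yields
\[
E(X)\ge-4+\tfrac43\big(Ric^{\cN}(N,N)-n\big)\ge8,
\]
and Theorem A applies.

\end{document}
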